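\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\per}{\operatorname{per}}
\newcommand{\eps}{\varepsilon}

\title{The Maximum of $\per(xI-A)$ at Every Total Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Cao asked for the maximum of $\per(I-A)$ over doubly substochastic
matrices of order $2k+1$ whose entries sum to $2k+t$, where $0<t\le1$. The
endpoint $t=1$ is the Kim--Roush conjecture, recently proved by Lavi. We show
that the maximum is
\[
2^{k-3}\,(8-4t+t^2+t^3)
\]
throughout this range, and that the maximizer is unique up to simultaneous
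permutation of rows and columns. More generally, the same matrix is the unique
maximizer of $\per(xI-A)$ for every real $x\ge1$. We also prove a stability
theorem with the optimal exponent and a constant independent of the order.
\end{abstract}

\section{Introduction}

The permanent of a square matrix $D=(d_{ij})$ of order $n$ is
$\per D=\sum_{\pi\in S_n}\prod_i d_{i,\pi(i)}$. Let $\omega_n$ be the set of
doubly substochastic matrices of order $n$, that is, nonnegative matrices with
all row and column sums at most one. Let $\sigma(A)$ be the sum of the entries
of $A$, and put $\omega_n^s=\{A\in\omega_n:\sigma(A)=s\}$. The slice
$\omega_n^n$ consists of the doubly stochastic matrices.

Kim and Roush \cite{kimroush} showed that $\per(I-A)\le2^{\lfloor n/2\rfloor}$
for row-stochastic $A$. They conjectured that the maximum over doubly
stochastic matrices of order $2k+1\ge3$ is $3\cdot2^{k-2}$; this became
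Conjecture~35 in Minc's list \cite{minc}. Lavi \cite{lavi} proved the
conjecture and determined the maximizers.

Chen and Cao \cite{chencao} studied the maximum of $\per(I-A)$ on each slice
$\omega_n^s$. They found it when $n$ is even and when $s\le n-1$. In those
cases the column constraints do not affect the answer. They left open the range
$n-1<s\le n$ for odd $n$, and Lavi's theorem covers the right endpoint of that
range. For $n=3$ and $2<s\le3$ they conjectured \cite[Section~4]{chencao} that
the maximum is
\[
\max\left\{\frac{s^2-5s+12}{4},\ 6-2s\right\}.
\tag{1.1}
\]

We solve the problem on the whole remaining range, and we do so for the
permanental polynomial $\per(xI-A)$ at every $x\ge1$. For $0\le t\le1$, put
\[
A_t=M_t\oplus P_2^{\oplus(k-1)},\qquad
M_t=\begin{pmatrix}0&1-t/2&t/2\\1-t/2&0&t/2\\t/2&t/2&0\end{pmatrix},\qquad
P_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\tag{1.2}
\]

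\begin{theorem}[maximum at prescribed mass]\label{thm:main}
Let $k\ge1$, $0\le t\le1$ and $x\ge1$. Then
\[
\boxed{\max_{A\in\omega_{2k+1}^{2k+t}}\per(xI-A)
=(x^2+1)^{k-1}\left[x^3+\Bigl(1-t+\frac{3t^2}{4}\Bigr)x
-\frac{t^2(2-t)}{4}\right].}
\tag{1.3}
\]
The maximizers are precisely the matrices $PA_tP^{\mathsf T}$ with $P$ a
permutation matrix. In particular,
\[
\max_{A\in\omega_{2k+1}^{2k+t}}\per(I-A)=2^{k-3}(8-4t+t^2+t^3).
\tag{1.4}
\]
\end{theorem}

Lavi's theorem is the case $x=t=1$, and our proof does not use it. For $k=1$
and $s=2+t$, the value (1.4) exceeds the two entries of (1.1) by
$(1-t)^2(2+t)/4$ and $t+(t^2+t^3)/4$, respectively. So the conjectured formula
(1.1) fails for every $2<s<3$. The maximum (1.4) is not monotone in the mass:
it is smallest at $t=(\sqrt{13}-1)/3$. Proposition~\ref{prop:rest} treats the
other slices, so the maximum of $\per(xI-A)$ on $\omega_n^s$ is determined for
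all $n$, $s$ and $x\ge1$.

The proof also controls near-maximizers. Write $\|D\|=\sum_{i,j}|d_{ij}|$,
with no normalization by the order.

\begin{theorem}[stability]\label{thm:stab}
Let $k,t,x$ be as above, let $A\in\omega_{2k+1}^{2k+t}$, and put
$d=\min_P\|A-PA_tP^{\mathsf T}\|$. Then
\[
\frac{\per(xI-A_t)-\per(xI-A)}{x(x^2+1)^{k-1}}
\ge10^{-6}\min\{d^2,\ t^2d,\ t^3\}.
\tag{1.5}
\]
\end{theorem}

For doubly stochastic $A$ the right side is $10^{-6}\min\{d^2,1\}$, and the
exponent $2$ cannot be lowered. For $x=1$, $k\ge2$ and $d\le t/2$, the bound
has the correct order in $d$ and $t$ simultaneously (Remark~\ref{rem:sharp}).

The argument is an induction on $k$. We write
$\per(xI-A)=x(x^2+1)^{k-1}(x^2+1-L(A))$ and bound the loss $L(A)$ from below. A
matrix of small loss has two indices $u,v$ for which $a_{uv}+a_{vu}$ is close
to $2$. Deleting them also deletes the mass joining them to the other indices,
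and we put as much of that mass as possible back into the smaller matrix. The
key estimate is that this is cheap:
\[
L(B+E)\le e^{\sigma(E)}L(B)
\tag{1.6}
\]
whenever $B$ and $E$ are nonnegative with zero diagonal and $B+E$ is doubly
substochastic. If not all of the mass can be put back, then most of it passes
through a single index $w$. In that case the $2$-cycles and $3$-cycles on
$\{u,v,w\}$ partly cancel, which supplies the missing gain.

Section~2 sets up the expansion, and Section~3 proves (1.6). Section~4
estimates the effect of deleting a pair. Section~5 treats order three and
matrices with no suitable pair. Section~6 proves (1.3), and Section~7 deals
with equality and stability. All decimal constants are exact.

\section{Partial maps, loss, and defect}

Fix $x\ge1$ and put
\[
\theta=\frac1x,\qquad b=1+\theta^2,\qquad
\kappa=\frac{\theta^2}{b}=1-\frac1b\le\frac\theta2\le\frac12 .
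\]
Let $A$ be nonnegative, indexed by $V$, with row sums at most one. For
$U\subseteq V$, let $A[U]$ be the principal submatrix on $U$ and put
$Z(U)=\per(I-\theta A[U])$, with $Z(\emptyset)=1$. Paths and cycles are
directed and simple, and a loop counts as a cycle. For a path or cycle
$\gamma$, write $|\gamma|$ for its number of vertices and $a(\gamma)$ for its
weight, the product of the entries along its edges. Expanding the permanent
gives
\[
Z(U)=\sum_{\Gamma}\prod_{\gamma\in\Gamma}(-\theta)^{|\gamma|}a(\gamma),
\tag{2.1}
\]
where $\Gamma$ runs over the families of disjoint cycles in $U$.

Let $F$ be the random partial map whose values are independent, with $F(i)=j$
with probability $a_{ij}$ and $F(i)$ undefined with the remaining probability.
The cycles of $F$ are disjoint, and $F$ contains $\Gamma$ with probability
$\prod_{\gamma\in\Gamma}a(\gamma)$. Hence
\[
Z(U)=\mathbb E\prod_{\gamma\text{ a cycle of $F$ in }U}
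\bigl(1+(-\theta)^{|\gamma|}\bigr).
\tag{2.2}
\]
For $\theta=1$ and stochastic rows this is the expansion of Kim and Roush
\cite{kimroush}; see also \cite[Proposition~3.1]{lavi}. An odd cycle
contributes a factor in $[0,1]$ and an even cycle a factor in $[1,b]$, so
\[
0\le Z(U)\le b^{\lfloor|U|/2\rfloor},\qquad Z(U)\le b\,Z(U\setminus\{i\}).
\tag{2.3}
\]

For $A\in\omega_{2k+1}$, define
\[
\tau(A)=\sigma(A)-2k\le1,\qquad z(A)=b^{-k}Z(V),\qquad
L(A)=\frac{1-z(A)}{\kappa}\ge0 .
\]
We call $L(A)$ the \textbf{loss}. It satisfies
\[
\per(xI-A)=x(x^2+1)^{k-1}\bigl(x^2+1-L(A)\bigr).
\tag{2.4}
\]
Adjoining a block $P_2$ changes neither $L$ nor $\tau$. In order three with
zero diagonal, (2.1) reads
\[
L(A)=1-\sum_{i<j}a_{ij}a_{ji}
+\theta(a_{12}a_{23}a_{31}+a_{13}a_{32}a_{21}).
\tag{2.5}
\]
It follows that $L(A_t)=\ell(t)$, where
\[
\ell=(1-\theta)\ell_0+\theta\ell_1,\qquad
\ell_0(t)=t-\frac{3t^2}4,\qquad \ell_1(t)=t-\frac{t^2}4-\frac{t^3}4
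\qquad(0\le t\le1).
\]
Set $\ell(t)=0$ for $t<0$, and put
\[
\Delta(A)=L(A)-\ell(\tau(A)).
\]
By (2.4), formula (1.3) amounts to $\Delta\ge0$, and $\Delta(A)$ is the left
side of (1.5). The inequality $\Delta(A)\ge0$ is trivial when $\tau(A)\le0$.

On $[0,1]$ we have
\[
0\le\ell\le\min\Bigl\{t,\ \frac{1-\theta}3+0.52\,\theta\Bigr\},\qquad
-\frac12+\frac\theta4\le\ell'\le1-\frac t2-\frac{3t^2}4,\qquad
\ell-2\ell'+\ell''<0.
\tag{2.6}
\]
Each of these bounds is affine in $\theta$, so it suffices to check $\ell_0$
and $\ell_1$. Their maxima are $1/3$ and $(13\sqrt{13}-19)/54<0.52$. Their
derivatives are $1-3t/2$ and $1-t/2-3t^2/4$. The last expression in (2.6)
equals $-\frac72+4t-\frac34t^2$ for $\ell_0$ and
$-\frac52+\frac12t+\frac54t^2-\frac14t^3$ for $\ell_1$.

As in \cite{lavi}, we single out the maps with the largest possible number of
even cycles. For $|U|=2m+1$, let $\mathcal T_U$ be the event that $F$ has $m$
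cycles of length two in $U$. Outside $\mathcal T_U$ the product in (2.2) is at
most $b^{m-1}$. If $A$ has zero diagonal, it equals $b^m$ on $\mathcal T_U$.
In that case,
\[
z(A[U])\ge\Pr(\mathcal T_U),\qquad L(A[U])\ge1-\Pr(\mathcal T_U).
\tag{2.7}
\]

Finally, the \textbf{defect} of a pair of distinct vertices $u,v$ is
$2-a_{uv}-a_{vu}$. We write $\eps(A)$ for the least defect of a pair, and
\[
d(A)=\min_P\bigl\|A-PA_{\max\{\tau(A),0\}}P^{\mathsf T}\bigr\|.
\]

\section{Removing loops and restoring mass}

In the row-substochastic problem one can move diagonal mass along its row
\cite[Section~2]{chencao}. That may violate a column constraint, so we delete
the diagonal instead.

\begin{lemma}[removing loops]\label{lem:loops}
Let $A\in\omega_{2k+1}$ have $t=\tau(A)\ge0$ and trace $\lambda>0$. Let
$A^\circ$ be $A$ with its diagonal replaced by zeros. Then
\[
\Delta(A)>e^{-\kappa\lambda}\Delta(A^\circ)+\tfrac17t^2\min\{\lambda,t\}.
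\]
\end{lemma}

\begin{proof}
By (2.1) and (2.3),
$\partial Z(V)/\partial a_{ii}=-\theta Z(V\setminus\{i\})\le-\kappa Z(V)$
throughout $\omega_{2k+1}$. Hence $z(A)\le e^{-\kappa\lambda}z(A^\circ)$.
Substituting $z=1-\kappa\ell(\tau)-\kappa\Delta$ gives
\[
\Delta(A)-e^{-\kappa\lambda}\Delta(A^\circ)
\ge\int_{t-\lambda}^te^{\kappa(s-t)}\bigl(1-\kappa\ell(s)-\ell'(s)\bigr)\,ds.
\]
The integrand is positive for $s<0$. By (2.6), it is at least
$\frac34e^{-1/2}s^2$ for $0<s\le t$. So the integral is positive and at least
$\frac14e^{-1/2}t^2\min\{\lambda,t\}$, and $\frac14e^{-1/2}>\frac17$.
\end{proof}

The next lemma is (1.6). The column constraint is used in (3.3).

\begin{lemma}[restoring mass]\label{lem:restore}
Let $A$ and $E$ be nonnegative matrices with zero diagonal such that
$A+E\in\omega_{2k+1}$, where $k\ge1$. Then $L(A+E)\le e^{\sigma(E)}L(A)$.
\end{lemma}

\begin{proof}
We show that $\partial L/\partial a_{ij}\le L$ for $i\ne j$ at every
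zero-diagonal matrix in $\omega_{2k+1}$. Integrating along the segment from $A$
to $A+E$ then proves the lemma. By (2.1),
\[
\frac{\partial Z(V)}{\partial a_{ij}}
=\sum_{\gamma\text{ a path from $j$ to }i}
(-\theta)^{|\gamma|}a(\gamma)Z(V\setminus\gamma).
\]
Let $\mathcal H$ be the event that $F$ contains a path from $j$ to $i$ with at
least three vertices. It contains at most one such path, so
$\Pr(\mathcal H)=\sum_{|\gamma|\ge3}a(\gamma)$. For these paths
$Z(V\setminus\gamma)\le b^{k-1}$. Put $\mathcal T=\mathcal T_V$, and let
$\mathcal T'$ be the part of $\mathcal T$ on which $i$ and $j$ form a
$2$-cycle. Since $\kappa b^k=\theta^2b^{k-1}$, we obtain from (2.7) that
\[
\frac{\partial L}{\partial a_{ij}}
\le\Pr(\mathcal H)-a_{ji}\,z(A[V\setminus\{i,j\}])
\le\Pr(\mathcal H)-\Pr(\mathcal T').
\tag{3.1}
\]

For $w\notin\{i,j\}$, let $\mathcal G_w$ be the event that $F(w)=i$ and that
$V\setminus\{i,j,w\}$ is a union of $2$-cycles of $F$. These events are
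pairwise disjoint, and each is independent of $(F(i),F(j))$. On
$\mathcal H\cap\mathcal T$, the vertex $j$ is the one outside the $2$-cycles,
and it maps to the mate of $i$. Therefore
\[
\Pr(\mathcal H\cap\mathcal T)=\sum_w a_{iw}a_{jw}\Pr(\mathcal G_w).
\tag{3.2}
\]
Since $a_{iw}+a_{jw}\le1$,
\[
a_{iw}a_{jw}\le(1-a_{iw})(1-a_{jw}).
\tag{3.3}
\]
Thus (3.2) is at most the probability that, for some $w$, the event
$\mathcal G_w$ occurs and neither $i$ nor $j$ maps to $w$. On this event
$\mathcal H$ fails, because $w$ is the only vertex outside $\{i,j\}$ from which
$i$ can be reached. Moreover $w$ is on no $2$-cycle, so $\mathcal T$ can occur
only if $\mathcal T'$ does. Hence
\[
\Pr(\mathcal H\cap\mathcal T)
\le\Pr(\mathcal H^c\cap\mathcal T^c)+\Pr(\mathcal T').
\]
Adding $\Pr(\mathcal H\cap\mathcal T^c)$ to both sides shows that the right
side of (3.1) is at most $\Pr(\mathcal T^c)$. By (2.7), this is at most $L$.
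\end{proof}

\section{Deleting a pair}

In this section $A\in\omega_{2k+1}$ has zero diagonal, $k\ge1$, and $\{u,v\}$
is a pair of least defect. Put
\[
\alpha=1-a_{uv},\quad\beta=1-a_{vu},\quad\eps=\alpha+\beta=\eps(A),\quad
W=V\setminus\{u,v\},\quad B=A[W].
\]
All summation indices below range over $W$. The row and column constraints give
\[
\sum_ja_{uj}\le\alpha,\qquad\sum_ja_{jv}\le\alpha,\qquad
\sum_ja_{vj}\le\beta,\qquad\sum_ja_{ju}\le\beta.
\tag{4.1}
\]
For $j\in W$, define
\[
\begin{gathered}
p_j=a_{uj}+a_{vj},\qquad q_j=a_{ju}+a_{jv},\qquad
\zeta_j=b^{1-k}Z(W\setminus\{j\})\in[0,1],\\
C_j=a_{uj}a_{ju}+a_{vj}a_{jv},\qquad
T_j=C_j-(1-\beta)a_{uj}a_{jv}-(1-\alpha)a_{vj}a_{ju}.
\end{gathered}
\]
Then $T_j\le C_j\le p_jq_j$ and $\sum_jC_j\le2\alpha\beta\le\eps^2/2$. Choose
$w\in W$ maximizing $p_w+q_w$, and put
\[
\rho=2\eps-p_w-q_w\ge0,\qquad r=\min\{\rho,\eps\},\qquad
h=1-\frac\eps2+\frac{\eps^2}8\ge e^{-\eps/2}.
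\]

\begin{lemma}[local cancellation]\label{lem:local}
We have $T_w\le\rho^2/4+\alpha\beta(\eps-\rho)$.
\end{lemma}

\begin{proof}
The numbers $\xi_1=\alpha-a_{uw}$, $\xi_2=\beta-a_{wu}$, $\xi_3=\beta-a_{vw}$
and $\xi_4=\alpha-a_{wv}$ are nonnegative and sum to $\rho$. Write
\[
T_w=(a_{uw}-a_{vw})(a_{wu}-a_{wv})+\beta a_{uw}a_{wv}+\alpha a_{vw}a_{wu}.
\]
The two factors of the first term sum to $\xi_3+\xi_4-\xi_1-\xi_2$, so their
product is at most $\rho^2/4-(\xi_1+\xi_2)(\xi_3+\xi_4)$. The other two terms
sum to $\alpha\beta(\eps-\rho)+\beta\xi_1\xi_4+\alpha\xi_2\xi_3$. Now use
$\alpha,\beta\le1$.
\end{proof}

\begin{lemma}[pair deletion]\label{lem:pair}
Let $k\ge2$ and $N=\alpha^2(1-\beta)+\beta^2(1-\alpha)+\alpha^2\beta^2$.
\begin{enumerate}
\item[(a)] If $\zeta\ge\kappa$ and $\zeta\ge\zeta_j$ for all $j$, then
\[
L(A)\ge\eps-\alpha\beta+\bigl(1-\kappa(\eps-\alpha\beta)\bigr)L(B)
-2\zeta\alpha\beta-\kappa N.
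\tag{4.2}
\]
In particular,
\[
L(A)\ge\eps-\tfrac14(3+\theta)\eps^2+hL(B).
\tag{4.3}
\]
\item[(b)] If $\eps\le2/5$, then
\[
L(A)\ge G(r)+hL(B),\qquad\text{where }\
G(r)=\ell(\eps)-\theta r\bigl(0.76\,\eps-\tfrac14\eps^2\bigr).
\tag{4.4}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Group the terms of (2.1) according to the subfamily of cycles meeting
$\{u,v\}$. Let $K$ be the total weight of those subfamilies that cover at least
two vertices of $W$. Such a subfamily covers at least three vertices in all, so
its signed power of $\theta$ is at most $\theta^4$. By (2.3), the uncovered
part of $W$ contributes a factor in $[0,b^{k-2}]$. The subfamilies covering no
vertex or one vertex of $W$ can be listed, and we get
\[
Z(V)\le(1+\theta^2a_{uv}a_{vu})Z(W)
+\theta^2\sum_j\bigl((1-\theta)C_j+\theta T_j\bigr)Z(W\setminus\{j\})
+\theta^4b^{k-2}K.
\]
Since $a_{uv}a_{vu}=1-\eps+\alpha\beta$, this says that
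\[
\begin{gathered}
L(A)\ge\eps-\alpha\beta+\bigl(1-\kappa(\eps-\alpha\beta)\bigr)L(B)-R,\\
R=\sum_j\bigl((1-\theta)C_j+\theta T_j\bigr)\zeta_j+\kappa K.
\end{gathered}
\tag{4.5}
\]
The coefficient of $\eps-\alpha\beta$ here is $z(B)\ge0$. Using
$\alpha\beta\le\eps^2/4$ and then $\kappa\le1/2$, we find
\[
L(A)\ge\eps-\tfrac14\eps^2+hL(B)-R.
\tag{4.6}
\]

Next we bound $K$. Removing $u$ and $v$ from a subfamily counted by $K$ leaves
one or two paths in $W$. A single path runs from some $j$ to some $i\ne j$. The
paths with these ends have total weight at most one, since $F$ contains at most
one of them. If there are two paths, let $j,j'$ be the successors of $u,v$ and
let $i,i'$ be their predecessors. The pairs of disjoint paths from $\{j,j'\}$
to $\{i,i'\}$ also have total weight at most one. Indeed, if $F$ contains such
a pair, then each path is the trajectory of its first vertex, stopped on
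reaching $\{i,i'\}$. Therefore
\[
K\le\sum_{i\ne j}\bigl(a_{uj}a_{iu}+a_{vj}a_{iv}
+(1-\beta)a_{uj}a_{iv}+(1-\alpha)a_{vj}a_{iu}\bigr)+J,
\tag{4.7}
\]
where
\[
J=\Bigl(\sum_{j\ne j'}a_{uj}a_{vj'}\Bigr)
\Bigl(\sum_{i\ne i'}a_{iu}a_{i'v}\Bigr).
\]

(a) By (4.1) and (4.7), $K\le2\alpha\beta-\sum_jC_j+N$. Hence
\[
R\le(\zeta-\kappa)\sum_jC_j+2\kappa\alpha\beta+\kappa N
\le2\zeta\alpha\beta+\kappa N,
\]
which proves (4.2). Taking $\zeta=1$ and using $N\le\alpha^2+\beta^2$ and
$\kappa\le\theta/2$ gives $R\le(2+\theta)\eps^2/4$. Then (4.6) yields (4.3).

(b) We have $G(\eps)=\eps-(0.75+0.26\,\theta)\eps^2$, so (4.3) settles the case
$\rho\ge\eps$. Suppose that $\rho<\eps$, and put $\rho_1=\eps-p_w$ and
$\rho_2=\eps-q_w$. Then $\sum_{j\ne w}p_j\le\rho_1$ and
$\sum_{j\ne w}q_j\le\rho_2$, so
\[
\sum_{j\ne w}p_jq_j+\frac12\sum_{i\ne j}p_jq_i
\le\frac12(p_w\rho_2+q_w\rho_1)+\rho_1\rho_2=\frac{\eps\rho}2.
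\]
Each factor of $J$ is at most $\alpha\beta\le\eps^2/4$. Two distinct indices
cannot both equal $w$, so the factors are also at most $\eps\rho_1$ and
$\eps\rho_2$, respectively. Thus $J/2\le\eps^3\rho/16\le0.01\,\eps\rho$.
Lemma~\ref{lem:local} gives
$T_w\zeta_w\le\eps\rho/4+\eps^2(\eps-\rho)/4$, and (4.7) gives
$K\le\sum_{i\ne j}p_jq_i+J$. Altogether,
\[
R\le(1-\theta)\sum_jC_j+\theta\Bigl(\sum_jT_j\zeta_j+\frac K2\Bigr)
\le(1-\theta)\frac{\eps^2}2
+\theta\Bigl(\frac{\eps^2(\eps-\rho)}4+0.76\,\eps\rho\Bigr).
\]
Substitution in (4.6) proves (4.4).
\end{proof}

\section{Order three and large defect}

We keep the notation of Section~4. The first lemma is the base of the
induction.

\begin{lemma}[order three]\label{lem:three}
If $A\in\omega_3$ has zero diagonal and $t=\tau(A)\ge0$, then
$\Delta(A)\ge d(A)^2/64$.
\end{lemma}

\begin{proof}
The three defects sum to $4-t$, so $\eps\le(4-t)/3$. Counting mass gives
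$p_w+q_w=\eps+t$, so $\rho=\eps-t$. Consequently
\[
2-t-\eps\ge\tfrac12(\eps-t)\ge0.
\tag{5.1}
\]
The numbers $a_{uw}+a_{wu}$ and $a_{vw}+a_{wv}$ are at most $\eps$ and sum to
$\eps+t$. Hence $C_w\le(\eps^2+t^2)/4$. Lemma~\ref{lem:local} gives
$T_w\le(\eps-t)^2/4+\alpha\beta t$. Substituting
$4\alpha\beta=\eps^2-(\alpha-\beta)^2$, we obtain
\[
\begin{aligned}
\eps-\alpha\beta-C_w-\ell_0(t)
&\ge\tfrac14(\alpha-\beta)^2+\tfrac12(\eps-t)(2-t-\eps),\\
\eps-\alpha\beta-T_w-\ell_1(t)
&\ge\tfrac14(1+t)(\alpha-\beta)^2+\tfrac14(2+t)(\eps-t)(2-t-\eps).
\end{aligned}
\]
By (2.5), $\Delta(A)$ is the average of the two left sides with weights
$1-\theta$ and $\theta$. By (5.1), it is therefore at least $m^2/4$, where
\[
m=\max\{|\alpha-\beta|,\eps-t\}=|\alpha-t/2|+|\beta-t/2|.
\]
Comparing $A$ with $M_t$ in the order $u,v,w$ gives $d(A)\le3m+\rho\le4m$.
\end{proof}

\begin{lemma}[defect in order three]\label{lem:threedefect}
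If $A\in\omega_3$ has zero diagonal and $0\le\delta\le\min\{\eps(A),1\}$, then
\[
L(A)\ge(1-\theta)\min\bigl\{\delta-\tfrac34\delta^2,\tfrac14\bigr\}
+\theta\bigl(\delta-\tfrac12\delta^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $g_1\ge g_2\ge g_3$ be the three numbers $\sqrt{a_{ij}a_{ji}}$. The
arithmetic--geometric mean inequality gives $g_1\le1-\delta/2$. It also gives
$g_1+g_2\le1$, because any two pairs share a vertex. Write
$\max\{g_1,1/2\}=1-s/2$. Then $\delta\le s\le1$ and
$(g_1,g_2,g_3)\in[0,1-s/2]\times[0,s/2]^2$. By (2.5),
\[
L(A)\ge(1-\theta)\Bigl(1-\sum g_i^2\Bigr)
+\theta\Bigl(1-\sum g_i^2+2g_1g_2g_3\Bigr).
\]
The first bracket is at least $s-3s^2/4$, which is concave in $s$ and equals
$1/4$ at $s=1$. The second bracket is concave in each $g_i$, so it is smallest
at a vertex of the box. At a vertex with a zero coordinate it is at least
$1-(1-s/2)^2-s^2/4=s-s^2/2$. At the remaining vertex it is
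$\ell_1(s)\ge s-s^2/2$. Finally, $s-s^2/2$ increases on $[0,1]$.
\end{proof}

In higher order, a large least defect already forces a large loss.

\begin{proposition}[defect forces loss]\label{prop:defect}
Let $k\ge2$, let $A\in\omega_{2k+1}$ have zero diagonal, and put
$\eps=\eps(A)$.
\begin{enumerate}
\item[(a)] If $\eps\ge2/5$, then $L(A)\ge\frac12+0.0224\,\theta$.
\item[(b)] If $\eps\le2/5$, then $L(A)\ge1.08\,\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose first that $\eps\ge1$. Then $a_{ij}a_{ji}\le(a_{ij}+a_{ji})/4$ for
every pair. For $|U|=2m+1\ge3$ we have
\[
m\Pr(\mathcal T_U)=\sum_{\{i,j\}\subseteq U}a_{ij}a_{ji}
\Pr(\mathcal T_{U\setminus\{i,j\}}),\qquad
\sum_{\{i,j\}\subseteq U}a_{ij}a_{ji}\le\frac{2m+1}4.
\]
Hence $\Pr(\mathcal T_V)\le\prod_{m=1}^k\frac{2m+1}{4m}\le\frac{15}{32}$, and
(2.7) gives $L(A)\ge17/32>0.5224$.

For $2/5\le\eps\le1$ we use induction on $k$. Put
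\[
\mu_1=\eps-\tfrac12\eps^2,\qquad\mu=\tfrac14(1-\theta)+\theta\mu_1,
\qquad\text{so that}\quad\tfrac14\le\mu\le\mu_1\le\tfrac12.
\]
Every zero-diagonal matrix in $\omega_{2k-1}$ whose defects are all at least
$\eps$ has loss at least $\mu$. This follows from
Lemma~\ref{lem:threedefect} if $k=2$, and from the induction hypothesis if
$k>2$. Apply it to $B$, and to $B$ with row and column $j$ replaced by zeros.
We get $L(B)\ge\mu$ and $\zeta_j\le1-\kappa\mu$.

Write $y=\alpha\beta\le\eps^2/4$, and note that $\eps-3y\ge1/4$. Inequality
(4.2) with $\zeta=1-\kappa\mu$ gives
\[
\begin{aligned}
L(A)&\ge\eps-3y+\mu-\kappa\bigl(\mu(\eps-3y)+N\bigr)\\
&\ge\eps-3y+\mu-\tfrac\theta2\bigl(\mu_1(\eps-3y)+N\bigr).
\end{aligned}
\]
The last expression is affine in $\theta$, and at $\theta=0$ it is at least
$1/2$. Since $N=\eps^2-(2+\eps)y+y^2$, its derivative in $y$ at $\theta=1$ is
$-3+\frac32\mu_1+1+\frac12\eps-y<0$. So at $\theta=1$ it is at least its value
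for $y=\eps^2/4$, which is
\[
2\eps-2\eps^2+\tfrac34\eps^3-\tfrac7{32}\eps^4.
\]
This polynomial has second derivative $-4+\frac92\eps-\frac{21}8\eps^2<0$. Its
values at $2/5$ and $1$ are $0.5224$ and $17/32$. It is therefore at least
$0.5224$ on $[2/5,1]$, which proves (a).

(b) We have $\eps(B)\ge\eps$, and hence $L(B)\ge0.6\,\eps$. For $k=2$ this
follows from Lemma~\ref{lem:threedefect}, and for $k>2$ from (a) or by
induction. Since $h\ge0.8$, inequality (4.3) gives
$L(A)\ge\eps-\eps^2+0.48\,\eps\ge1.08\,\eps$.
\end{proof}

\section{Proof of the main theorem}

It remains to handle a pair of small defect.

\begin{proposition}[reduction of the order]\label{prop:step}
Let $k\ge2$, and suppose that $\Delta\ge0$ on $\omega_{2k-1}$. Let
$A\in\omega_{2k+1}$ have zero diagonal, put $t=\tau(A)$ and $\eps=\eps(A)$, and
suppose that $\eps\le\min\{t,2/5\}$. Then there is $B'\in\omega_{2k-1}$ such
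that, after relabelling, $\|A-P_2\oplus B'\|\le4\eps$ and
\[
\Delta(A)\ge\Bigl(1-\frac{3\eps}2\Bigr)\Delta(B')+\frac{\eps t(t-\eps)}{400}.
\tag{6.1}
\]
\end{proposition}

\begin{proof}
Use the notation of Section~4. Put $p=\sum_jp_j\le\eps$, $q=\sum_jq_j\le\eps$
and $\eta=2\eps-p-q$. Then
\[
0\le\eta\le\rho\le2\eps,\qquad\tau(B)=t-\eps+\eta,\qquad
\|A-P_2\oplus B\|\le3\eps.
\]
Note also that $h\ge he^{-r}\ge e^{-3\eps/2}\ge1-3\eps/2$.

\emph{Case 1: $\eta>r$.} Then $r=\eps$, and $s=\tau(B)$ satisfies
$t<s\le\min\{1,t+\eps\}$. Take $B'=B$. By (4.4) and (2.6),
\[
\begin{aligned}
\Delta(A)-h\Delta(B)&\ge G(\eps)-(1-h)\ell(s)+\ell(s)-\ell(t)\\
&\ge\eps\Bigl[1-\frac25(0.75+0.26\,\theta)
-\frac12\Bigl(\frac{1-\theta}3+0.52\,\theta\Bigr)-\frac12+\frac\theta4\Bigr].
\end{aligned}
\]
The bracket equals $1/30$ at $\theta=0$ and $0.086$ at $\theta=1$. This proves
(6.1).

\emph{Case 2: $\eta\le r$.} We construct a nonnegative matrix $E$ on $W$ with
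zero diagonal and $\sigma(E)=r-\eta$, whose $i$th row sum is at most $q_i$ and
whose $j$th column sum is at most $p_j$. This is a flow problem with capacities
on the rows and columns. A set of rows and columns covering all off-diagonal
positions contains all rows, or all columns, or everything except one row and
the column with the same index. By the max-flow min-cut theorem, the largest
possible mass is
\[
\min\{q,\ p,\ p+q-p_w-q_w\}\ge\min\{\eps-\eta,\ \rho-\eta\}=r-\eta.
\]
So $E$ exists. Put $B'=B+E$. Row $i$ of $B$ has sum at most $1-q_i$ and column
$j$ has sum at most $1-p_j$, so $B'\in\omega_{2k-1}$. Also
$\tau(B')=t-\eps+r$ and $\|A-P_2\oplus B'\|\le4\eps$.

Lemma~\ref{lem:restore} gives $L(B)\ge e^{-r}L(B')$. By (4.4),
\[
\Delta(A)\ge he^{-r}\Delta(B')+\varphi(r),\qquad
\varphi(r)=G(r)+he^{-r}\ell(t-\eps+r)-\ell(t).
\]
The function $G$ is affine, so the last inequality in (2.6) shows that
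$\varphi$ is concave on $[0,\eps]$. It suffices to bound $\varphi$ at the two
endpoints.

At the left endpoint, we use
\[
\ell(\eps)+\ell(t-\eps)-\ell(t)
=\eps(t-\eps)\Bigl(\frac32-\theta+\frac{3\theta t}4\Bigr)
\ge\eps(t-\eps)\Bigl(\frac12+\frac{3t}4\Bigr)
\]
and $(1-h)\ell(t-\eps)\le\eps(t-\eps)/2$. These give
$\varphi(0)\ge\frac34\eps t(t-\eps)$.

At the right endpoint, we use $G(\eps)\ge\eps-1.01\,\eps^2$, $\ell(t)\le0.52$
and
\[
1-he^{-\eps}\le1-e^{-3\eps/2}\le\tfrac32\eps-\tfrac98\eps^2+\tfrac9{16}\eps^3.
\]
Since $\eps\le2/5$, these give
\[
\varphi(\eps)\ge\eps\,(0.22-0.425\,\eps-0.2925\,\eps^2)\ge0.0032\,\eps.
\]
Both endpoint values are at least $\eps t(t-\eps)/400$, and (6.1) follows.
\end{proof}

We now prove by induction on $k$ that $\Delta\ge0$ on $\omega_{2k+1}$. By
Lemma~\ref{lem:loops}, it is enough to treat matrices $A$ with zero diagonal
and $t=\tau(A)\ge0$. Lemma~\ref{lem:three} covers $k=1$. Let $k\ge2$ and
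$\eps=\eps(A)$. Then
\[
\Delta(A)\ge
\begin{cases}
1/500,&\eps\ge2/5,\\[2pt]
\eps/40,&0.95\,t\le\eps<2/5,\\[2pt]
(1-\frac32\eps)\Delta(B')+\eps t^2/8000,&\eps<\min\{0.95\,t,\,2/5\}.
\end{cases}
\tag{6.2}
\]
The first line follows from Proposition~\ref{prop:defect}(a) and
$\ell(t)\le(1-\theta)/3+0.52\,\theta$. The second follows from
Proposition~\ref{prop:defect}(b) and $\ell(t)\le t\le\eps/0.95$. The third is
Proposition~\ref{prop:step}. In each case $\Delta(A)\ge0$. Since
$A_t\in\omega_{2k+1}^{2k+t}$ and $\Delta(A_t)=0$, formula (1.3) follows from
(2.4). \hfill$\square$

\medskip
For completeness we record the maximum on the other slices. For $x=1$ this is
\cite[Theorem~3.1]{chencao}, and the argument of Chen and Cao carries over.

\begin{proposition}[the other slices]\label{prop:rest}
Let $x\ge1$ and $0\le s\le2\lfloor n/2\rfloor$. Write $s=2m+2y$ with $m$ an
integer and $0\le y<1$. Then
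\[
\max_{A\in\omega_n^s}\per(xI-A)=x^n(1+x^{-2})^m(1+y^2x^{-2}).
\]
\end{proposition}

\begin{proof}
The value is attained by $m$ blocks $P_2$, a block $yP_2$ if $y>0$, and zeros.
For the upper bound, drop the column constraints and fix the row sums. The
permanent is affine in each row, so we may assume that each row has at most one
nonzero entry. The cycles of positive weight are then disjoint, and
$Z(V)=\prod_\gamma(1+(-\theta)^{|\gamma|}a(\gamma))$. An odd cycle contributes
a factor in $[0,1]$. An even cycle contributes at most
$1+\theta^2y_\gamma^2$, where $y_\gamma\in[0,1]$ is the mean of two of its
entries, and $\sum_\gamma y_\gamma\le m+y$. The function
$\xi\mapsto\log(1+\theta^2\xi^2)$ is increasing and convex on $[0,1]$ and
vanishes at $0$. Hence $Z(V)\le b^m(1+\theta^2y^2)$.
\end{proof}

\section{Classification of equality and stability}

Suppose that $t=\tau(A)\ge0$ and $\Delta(A)=0$. By Lemma~\ref{lem:loops}, the
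diagonal of $A$ vanishes. If $k=1$, then $d(A)=0$ by Lemma~\ref{lem:three}. If
$k\ge2$, then (6.2) forces $\eps(A)=0$. After relabelling, $A=P_2\oplus B$ with
$\tau(B)=t$ and $\Delta(B)=0$. By induction, $A$ is a permutation conjugate of
$A_t$. This finishes the proof of Theorem~\ref{thm:main}. \hfill$\square$

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Put $c=10^{-6}$ and
\[
f(s,d)=\min\{d^2,s^2d,s^3\},\qquad
\Phi(A)=f\bigl(\max\{\tau(A),0\},\,d(A)\bigr).
\]
We prove $\Delta\ge c\Phi$ on $\omega_{2k+1}$ by induction on $k$. We may
assume that $t=\tau(A)>0$. Note that $\Phi(A)\le t^3\le t^2$.

The function $f$ is nondecreasing in each variable. For $0\le s\le t$, it is
$3t^2$-Lipschitz in $s$ and $2t^2$-Lipschitz in $d$. For
$A'\in\omega_{2k+1}$ we have $|\tau(A)-\tau(A')|\le\|A-A'\|$. Since
$\|A_s-A_{s'}\|=3|s-s'|$, we also have $d(A)\le d(A')+4\|A-A'\|$. Therefore
\[
\Phi(A')\ge\Phi(A)-11t^2\|A-A'\|.
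\tag{7.1}
\]

Suppose first that $A$ has zero diagonal. Lemma~\ref{lem:three} settles $k=1$.
For $k\ge2$, the first two lines of (6.2) give $\Delta(A)\ge t/500\ge c\Phi(A)$.
In the third case, (7.1) gives
$\Phi(B')\ge\Phi(P_2\oplus B')\ge\Phi(A)-44\eps t^2$. By the induction
hypothesis,
\[
\Delta(A)\ge c\Bigl(1-\frac{3\eps}2\Bigr)\bigl(\Phi(A)-44\eps t^2\bigr)
+\frac{\eps t^2}{8000}
\ge c\Phi(A)+\Bigl(\frac1{8000}-46c\Bigr)\eps t^2\ge c\Phi(A).
\]

Now let $A$ have trace $\lambda>0$. If $\lambda\ge t$, then
Lemma~\ref{lem:loops} gives $\Delta(A)\ge t^3/7$. If $\lambda<t$, then the same
lemma, the zero-diagonal case and (7.1) give
\[
\Delta(A)\ge c\Bigl(1-\frac\lambda2\Bigr)\bigl(\Phi(A)-11\lambda t^2\bigr)
+\frac{\lambda t^2}7\ge c\Phi(A).\qedhere
\]
\end{proof}

\begin{remark}[sharpness]\label{rem:sharp}
Let $0\le\delta\le t/2$. First replace the block $M_t$ of $A_t$ by
\[
\begin{pmatrix}0&1-\alpha&\alpha\\1-\beta&0&\beta\\\beta&\alpha&0\end{pmatrix},
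\qquad\alpha=\frac t2+\delta,\quad\beta=\frac t2-\delta.
\]
Every maximizer is symmetric, so $d=6\delta$. By (2.5),
$\Delta=\bigl(3(1-\theta)+(5+t)\theta\bigr)\delta^2\le d^2/6$. Thus the
exponent $2$ in (1.5) is optimal for all $k\ge1$, $x\ge1$ and $t>0$.

Next let $x=1$ and $k\ge2$. Glue $M_\delta$ and $M_{t-\delta}$ at their third
vertices, and adjoin $k-2$ blocks $P_2$. The resulting matrix has least defect
$\delta$, so $d\ge\delta$. With $h(s)=1-s/2+s^2/8$, formula (2.1) gives
\[
z=h(\delta)h(t-\delta)
+\tfrac18\bigl(h(\delta)(t-\delta)^3+h(t-\delta)\delta^3\bigr),
\]
whereas $z(A_t)=h(t)+t^3/8$. Using
$h(t)-h(\delta)h(t-\delta)\le\delta t^2/16$ and $h(s)\ge1-s/2$, we get
$\Delta\le\delta t^2\le t^2d$.

In both families $d$ takes every value in $[0,t/2]$, by continuity. So for
$x=1$, $k\ge2$ and $d\le t/2$, the least value of the left side of (1.5) at
distance $d$ lies between $10^{-6}\min\{d^2,t^2d\}$ and $\min\{d^2,t^2d\}$.
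\end{remark}

\begin{remark}[the range of $x$]
Theorem~\ref{thm:main} needs some lower bound on $x$. At $x=0$, the $3\times3$
matrix with all entries $1/3$ gives $-2/9$, while $M_1$ gives $-1/4$. We do not
determine how far below $x=1$ the theorem extends.
\end{remark}

\end{document}
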